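\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fl}{(-\Delta)^{\alpha/2}}

\newtheorem{mthm}{Theorem}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{A short proof of the Hopf type lemma\\ for fractional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Hopf type lemma of Li and Chen for anti-symmetric solutions of fractional equations, including the singular coefficients that they allow. We touch the solution from below by a small bump and evaluate the equation at the contact point. There the singular integrand has a sign, so the singularity does not have to be estimated.
\end{abstract}
\bigskip

\section{Introduction}

Hopf's lemma says that a positive solution of an elliptic equation leaves a boundary zero with non-zero slope. In the method of moving planes, it keeps the plane from stopping before a position of symmetry is reached. Li and Chen \cite{LC} found a version for anti-symmetric solutions of fractional equations, in which the zero order coefficient may blow up at the plane. The purpose of this note is to prove their theorem in a simpler way.

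For $0<\alpha<2$ and $\int_{\R^n}|u(y)|(1+|y|)^{-n-\alpha}dy<\infty$, let
\begin{equation}
\fl u(x) = C_{n,\alpha} \lim_{\epsilon \to 0} \int_{\R^n\setminus B_{\epsilon}(x)} \frac{u(x)-u(y)}{|x-y|^{n+\alpha}}\, dy ,
\label{op}
\end{equation}
with $C_{n,\alpha}>0$. This integrability is understood whenever the operator is applied. If $u$ is bounded and $\nabla u$ is Lipschitz on $\R^n$, then $\fl u$ is bounded and continuous, because
\begin{equation}
\fl u(x) = \frac{C_{n,\alpha}}{2} \int_{\R^n} \frac{2u(x)-u(x+z)-u(x-z)}{|z|^{n+\alpha}}\, dz
\label{op2}
\end{equation}
and the numerator is at most $C\min\{1,|z|^2\}$ in absolute value.

The argument in \cite{LC} estimates the integral (\ref{op}) on five subregions of a half space, with four parameters to be adjusted. For bounded coefficients, there are proofs by a barrier and a maximum principle, due to Soave and Valdinoci \cite[Proposition 2.2]{SV} and to Dipierro, Poggesi, Thompson and Valdinoci \cite[Proposition 1.5]{DPTV1}; see \cite{WC} for parabolic equations. These results do not cover singular coefficients.

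We use instead the {\em touching argument} by which Ros-Oton and Serra \cite[Theorem 2.2]{RS} proved a weak Harnack inequality. Dipierro, Thompson and Valdinoci \cite[Sections 2 and 3]{DTV} adapted it to anti-symmetric functions, and both the odd bump and the kernel inequality (\ref{K}) below appear in their paper. The closest result to our estimate (\ref{key}) is the quantitative maximum principle of \cite[Theorem 3.1]{DPTV2}. Applied on small balls, it gives a bound of the same form for solutions in $H^{\alpha/2}(\R^n)$. Its proof rests on computing the fractional Laplacian of an explicit barrier, an approximation, and a weak comparison principle. Our observation is that the whole theorem of Li and Chen follows from one touching, by a bump that shrinks to the boundary point. This needs no subsolution, no comparison principle, and no estimate of the solution's singular integral near the singularity or at infinity. None of the results just cited is used in the proof.

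To fix the notation and recall where the lemma is needed, put
$$\Sigma_{\lambda} =\{x \in \R^{n} \mid x_1>\lambda\}, \qquad x^{\lambda} =(2\lambda-x_1, x_2, \dots, x_n).$$
If $\fl u=f(u)$ in $\R^n$, then $w_\lambda(x)=u(x^\lambda)-u(x)$ is anti-symmetric and solves $\fl w_\lambda+c\,w_\lambda=0$, where $-c$ is a difference quotient of $f$. Suppose the moving plane stops at $\lambda$ although $w_\lambda>0$ in $\Sigma_\lambda$. Under suitable conditions on $f$, the negative minima belonging to nearby planes accumulate at a point of $\partial\Sigma_\lambda$ where $\nabla w_\lambda=0$. The theorem shows that no such point exists. In it we drop the index $\lambda$ from $\Sigma$ and $w$, write $c^+=\max\{c,0\}$, and let $\nu=-e_1$ be the outward normal.

\begin{mthm} (The Hopf type lemma of Li and Chen \cite{LC})

Let $w \in C_{loc}^3(\bar{\Sigma})$ satisfy
\begin{equation}
\left\{\begin{array}{ll}
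\fl w(x) +c(x)w(x)= 0  &\mbox{ in } \Sigma,\\
w(x) > 0&\mbox{ in }  \Sigma, \\
w(x^{\lambda})=-w(x)  &\mbox{ in } \Sigma,
\end{array}
\right.
\label{meq}
\end{equation}
where
\begin{equation}
c^+(x) = o\left(\frac{1}{[{\rm dist}(x,\partial \Sigma)]^2}\right) \quad \mbox{ as } x\to\partial\Sigma .
\label{c}
\end{equation}
Then
$$\frac{\partial w}{\partial \nu} (x) < 0 \quad \mbox{ for every } x \in \partial \Sigma .$$
\end{mthm}

\begin{rem}
The regularity hypothesis means that $w$ is $C^3$ in a neighborhood of each point of $\bar\Sigma$. This is how it is used in \cite{LC}, where $\partial^2 w/\partial x_1^2=0$ on the plane is deduced from anti-symmetry. With one-sided derivatives only, the statement would be false; see Remark \ref{sharp}.
\end{rem}
\bigskip

{\bf Proof of the Theorem}.

After a translation, $\lambda=0$ and the boundary point is the origin. We will show that $w(\delta e_1)/\delta^3\to\infty$ as $\delta\to0^+$. This is enough: the function $t\mapsto w(te_1)$ is odd and $C^3$, so
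$$w(\delta e_1)=\frac{\partial w}{\partial x_1}(0)\,\delta+O(\delta^3),$$
and the limit forces $\frac{\partial w}{\partial x_1}(0)>0$.
\medskip

1) {\em Touch $w$ from below.} Fix a radial $\zeta\in C_0^\infty(B_{1/2}(0))$ such that $0\le\zeta\le\zeta(0)=1$, and let $\phi(y)=\zeta(y-e_1)-\zeta(y+e_1)$. By (\ref{op2}), $M=\sup|\fl\phi|$ is finite.

Let $0<\delta<1/2$. On $\Sigma$, the quotient $\phi(y/\delta)/w(y)$ is continuous and vanishes outside $B_{\delta/2}(\delta e_1)$. Hence it attains a positive maximum $1/m$ at some point $x\in B_{\delta/2}(\delta e_1)$. The function
$$v(y)=w(y)-m\,\phi(y/\delta)$$
is anti-symmetric, $v\ge0$ in $\Sigma$, and $v(x)=0$. From $v(x)=0$ and $v(\delta e_1)\ge0$ we get
\begin{equation}
w(x)\le m\le w(\delta e_1).
\label{m}
\end{equation}

2) {\em Use the definition at $x$.} Since $v(x)=0$ and $v\ge0$ near $x$, the limit (\ref{op}) for $v$ is an ordinary integral. Reflecting the left half space onto $\Sigma$ gives
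$$-\fl v(x)=C_{n,\alpha}\int_\Sigma\left(\frac{1}{|x-y|^{n+\alpha}}-\frac{1}{|x-y^0|^{n+\alpha}}\right)v(y)\,dy .$$
As $|x-y^0|^2=|x-y|^2+4x_1y_1$, the mean value theorem for $t^{-(n+\alpha)/2}$ yields
\begin{equation}
\frac{1}{|x-y|^{n+\alpha}}-\frac{1}{|x-y^0|^{n+\alpha}}\ \ge\ \frac{2(n+\alpha)\,x_1y_1}{|x-y^0|^{n+\alpha+2}}\ >0, \quad y\in\Sigma\setminus\{x\}.
\label{K}
\end{equation}
So the integrand is non-negative, and we keep only the part over the ball $D=B_1(2e_1)$. There $v=w$, $2x_1y_1>\delta$ and $|x-y^0|<4$. Therefore
\begin{equation}
-\fl v(x)\ge a\,\delta, \quad \mbox{ where } \; a=\frac{(n+\alpha)\,C_{n,\alpha}}{4^{n+\alpha+2}}\int_D w\,dy>0 .
\label{low}
\end{equation}

3) {\em Use the equation at $x$.} By (\ref{low}), (\ref{meq}), scaling, and (\ref{m}),
\begin{equation}
a\,\delta\ \le\ c(x)w(x)+mM\delta^{-\alpha}\ \le\ \left(c^+(x)+M\delta^{-\alpha}\right)w(\delta e_1).
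\label{key}
\end{equation}
Since $|x-\delta e_1|<\delta/2$ and $\alpha<2$, condition (\ref{c}) gives $c^+(x)+M\delta^{-\alpha}=o(\delta^{-2})$. As $a$ does not depend on $\delta$, we conclude that $w(\delta e_1)/\delta^3\to\infty$. \hfill $\Box$
\bigskip

\begin{rem}
The proof uses less than the theorem assumes. It suffices that $\fl w+cw\ge0$ hold pointwise in the part of $\Sigma$ near the given boundary point, and that (\ref{c}) hold as $x$ tends to that point. Steps 1)--3) need no further regularity than the continuity of $w$ in $\Sigma$. The three derivatives are used only along the normal line.
\end{rem}

\begin{rem}\label{sharp}
Two examples show the role of the hypotheses. In both, $\lambda=0$, $w(x)=g(x_1)$, and $c=-\fl w/w$, so that (\ref{meq}) holds and $\fl w$ is an odd function of $x_1$ alone. In both, $\partial w/\partial\nu=0$ on $\partial\Sigma$.

(i) Let $g(t)=t|t|/(1+t^2)$. By (\ref{op2}), $\fl w$ is continuous, so it tends to $0$ with $x_1$, and $c=o(x_1^{-2})$. Here $w$ is smooth up to the plane from each side. Thus smoothness across the plane cannot be replaced by one-sided smoothness.

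(ii) Let $g(t)=t^3/(1+t^4)$. By (\ref{op2}) applied to the difference quotients of $w$, the function $\fl w$ is Lipschitz, so it is $O(x_1)$, and $c=O(x_1^{-2})$. Thus $o$ cannot be replaced by $O$ in (\ref{c}).
\end{rem}

\end{document}
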